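# Ginzburg–Landau minimizers of high degree in an annulus: a short proof without vortex balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aftalion and Rodiac determined the limiting energy, current and vorticity of Ginzburg–Landau minimizers in an annulus when the degree on the outer circle is of order $|\ln\varepsilon|$. We give a short, self-contained proof. The lower bound comes from applying $|n|\le n^2$ to the degree on every small circle and summing with Plancherel's theorem. The upper bound comes from one explicit map. The same method shows that, up to and slightly beyond the critical degree, the minimizer is unique and radial.

## 1. Results

Let $A=\{R_1<|x|<R_2\}\subset\mathbb R^2$, with inner circle $\Gamma_1$ and outer circle $\Gamma_2$. For an integer $d=d_\varepsilon\ge0$, let $u_\varepsilon$ minimize
$$E_\varepsilon(u)=\int_A\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}$$
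among $u\in H^1(A;\mathbb C)$ with $u=e^{id\theta}$ on $\Gamma_2$ and $|u|=1$ on $\Gamma_1$. Minimizers exist by the direct method. They satisfy $|u_\varepsilon|\le1$, since otherwise $u_\varepsilon/\max(1,|u_\varepsilon|)$ has smaller energy.

With $z\wedge z'=\operatorname{Im}(\bar zz')$, the current and vorticity of a map $u$ are
$$j(u)=u\wedge\nabla u,\qquad \mu(u)=2\,\partial_1u\wedge\partial_2u=\operatorname{curl}j(u).$$
Set
$$\ell=|\ln\varepsilon|,\qquad L=\ln\frac{R_2}{R_1},\qquad \alpha_c=\frac1{2L},\qquad X=\frac{e_\theta}{r}.$$
For $0<\gamma\le1$, let $Y_\gamma$ be the space of real functions in $C^{0,\gamma}(\overline A)$ that vanish on $\Gamma_1$. We write $[\phi]_\gamma$ for the Hölder seminorm.

**Theorem 1.** *Suppose $d_\varepsilon/\ell\to\alpha\in[0,\infty)$ as $\varepsilon\to0$, and let $\lambda=\min(\alpha,\alpha_c)$. Then*
$$\frac{E_\varepsilon(u_\varepsilon)}{\ell^2}\to\pi L\lambda^2+\pi(\alpha-\lambda)=\begin{cases}\pi L\alpha^2,&\alpha\le\alpha_c,\\ \pi\left(\alpha-\frac1{4L}\right),&\alpha>\alpha_c.\end{cases}$$
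*Moreover, for every $\gamma\in(0,1)$,*
$$\frac{j(u_\varepsilon)}{\ell}\rightharpoonup\lambda X\ \text{ in }L^2(A),\qquad \frac{\mu(u_\varepsilon)}{\ell}\to\frac{\alpha-\lambda}{R_2}\,\mathcal H^1|_{\Gamma_2}\ \text{ in the norm of }Y_\gamma^*.$$

This is the main theorem of Aftalion and Rodiac [AR, Theorem 1.2], together with their Theorem 1.1(2). Their test space $C_c^{0,\gamma}(\overline B_{R_2}\setminus\overline B_{R_1})$ is contained in $Y_\gamma$. The normalizing factor $1/R_2$ appears in their computation of the limit but is omitted from their statement.

**Theorem 2.** *There is $\varepsilon_0=\varepsilon_0(R_1,R_2)>0$ such that, if $\varepsilon<\varepsilon_0$ and $d\le\alpha_c(\ell+\frac13\ln\ell)$, the minimizer is unique and has the form*
$$u_\varepsilon=\eta(r)e^{id\theta},\qquad \sqrt{1-\varepsilon^2d^2/R_1^2}\le\eta\le1.$$
*In particular, $e^{-id\theta}u_\varepsilon\to1$ uniformly on $\overline A$.*

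This contains the remaining statement [AR, Theorem 1.1(1)], which asserts uniform convergence away from $\Gamma_1$ when $d<\alpha_c\ell$. The proof there uses $d\le\alpha\ell$ with a fixed $\alpha<\alpha_c$. Uniqueness and symmetry are left conditional on a gradient bound near $\Gamma_1$ in the remark ending [AR, §5].

### Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [AR]. Its lower bound uses the vortex-ball construction of Jerrard [J] and Sandier [S], and the Jacobian estimate of Jerrard and Soner [JS1]. The limiting functional, which is that of [JS2], is then minimized using symmetric criticality, a Green function, inner variations and a regularity theorem for stationary measures. The upper bound uses conformal maps and auxiliary minimization problems.

The proof here uses none of these tools.

* The sharp Jacobian estimate is proved directly in §2, from Plancherel's theorem and the integrality of the winding number. Estimates of this type are due to [JS1, JS2], but I believe this proof is new. No vortices are located, and no balls are grown or merged.
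* The competitor is one formula (§3).
* The limiting problem reduces, by one orthogonal projection, to minimizing $Lm^2+|\alpha-m|$ over $m\in\mathbb R$ (§4).

Sections 2–4 prove Theorem 1. Section 5 is needed only for Theorem 2.

Several ideas are borrowed. Writing a Coulomb energy as an integral over all balls, each containing an integer charge, goes back to Fefferman and de la Llave [FL]; see also [HS]. Extending the map beyond $\Gamma_2$, and using a ring of vortices near $\Gamma_2$ as a competitor, come from [AR]. Section 5 combines the Lassoued–Mironescu splitting [LM] with a Jacobian estimate, as in [AJR, AR].

### Conventions

Constants $C,c>0$ depend at most on $R_1,R_2$, and $\varepsilon$ is small. The norm $\|\cdot\|$ is that of $L^2$, with the domain as a subscript when needed. Put $\nabla^\perp=(-\partial_2,\partial_1)$ and $\zeta=L^{-1}\ln(r/R_1)$. On $A$,
$$0\le\zeta\le1,\qquad \nabla^\perp\zeta=X/L,\qquad \|X\|_A^2=2\pi L.$$
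If $u\in H^1\cap L^\infty(A)$ equals $e^{id\theta}$ on $\Gamma_2$ and $\phi\in Y_1$, integration by parts gives
$$\int_A\phi\,\mu(u)=\int_A\big(dX-j(u)\big)\cdot\nabla^\perp\phi,\qquad \int_AX\cdot\nabla^\perp\phi=\frac1{R_2}\int_{\Gamma_2}\phi\,d\mathcal H^1.\tag{1}$$

## 2. Averaging over circles

For $w\in L^2(\mathbb R^2;\mathbb R^2)$, define the circulation $c_sw$, for almost every $x$, and the quadratic form $Q_b$ by
$$c_sw(x)=\oint_{\partial B_s(x)}w\cdot\tau,\qquad Q_b(w)=\frac1{2\pi^2}\int_0^b\|c_sw\|^2\,\frac{ds}{s^3}.$$

**Lemma 3.** *We have $Q_\infty(w)\le\|w\|^2$. In particular, $Q_b(w)\to0$ as $b\to0$ for each fixed $w$.*

*Proof.* Use $\hat f(p)=\int f(x)e^{-ip\cdot x}dx$, and write $\widehat{\mathbf 1_{B_1}}(p)=h(|p|)$. Since $c_sw=\mathbf 1_{B_s}*\operatorname{curl}w$,
$$|\widehat{c_sw}(p)|\le s^2\,|h(s|p|)|\,|p|\,|\hat w(p)|.$$
For $p\ne0$, a change of variable and Plancherel's theorem give
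$$\int_0^\infty s^4h(s|p|)^2|p|^2\,\frac{ds}{s^3}=\int_0^\infty h(t)^2\,t\,dt=\frac1{2\pi}\big\|\widehat{\mathbf 1_{B_1}}\big\|^2=2\pi^2.$$
Multiply by $|\hat w(p)|^2$, integrate in $p$, and apply Plancherel's theorem again. ∎

**Lemma 4.** *Every absolutely continuous loop $z$ in $\mathbb C$ satisfies*
$$\operatorname{dist}\Big(\oint z\wedge dz,\ 2\pi\mathbb Z\Big)\le30\,I,\qquad I=\oint\big|1-|z|^2\big|\,|dz|.$$

*Proof.* If $|z|\ge\frac12$ throughout, then $\oint|z|^{-2}z\wedge dz$ lies in $2\pi\mathbb Z$ and differs from $\oint z\wedge dz$ by at most $2I$. If $|z|\le\frac34$ throughout, then $|\oint z\wedge dz|\le\frac34\cdot\frac{16}7I$. Otherwise $|z|$ crosses $[\frac12,\frac34]$, so $I\ge\frac14\cdot\frac7{16}$, while the distance is at most $\pi$. ∎

Let $\Omega\subset\mathbb R^2$ be bounded and open, and let $u\in H^1\cap L^\infty(\Omega;\mathbb C)$. Extend $j=j(u)$ and $\mu=\mu(u)$ by zero. Put
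$$\Omega_s=\{x:\operatorname{dist}(x,\Omega^c)>s\},\qquad T(u)=\int_\Omega\big|1-|u|^2\big|\,|\nabla u|.$$
By smooth approximation and Fubini's theorem, for almost every $x\in\Omega_s$ the restriction of $u$ to $\partial B_s(x)$ is an $H^1$ loop, and $c_sj(x)=\int_{B_s(x)}\mu$. Integrating Lemma 4 over the centres gives
$$\int_{\Omega_s}\operatorname{dist}(c_sj,2\pi\mathbb Z)\,dx\le Cs\,T(u).\tag{2}$$

We use the following stable form of $|n|\le n^2$:
$$q|g|\le g^2+q\operatorname{dist}(g,q\mathbb Z)\qquad(g\in\mathbb R,\ q>0).\tag{3}$$
It is clear for $|g|\ge q$. For $|g|<q$ it says that $|g|(q-|g|)\le q\min(|g|,q-|g|)$.

**Proposition 5.** *If $\phi\in C^{0,\gamma}(\mathbb R^2)$ vanishes outside $\Omega$ and $0<a<b$, then*
$$\ln\frac ba\ \Big|\int\phi\,\mu\Big|\le\|\phi\|_\infty\Big(Q_b(j)+\frac{CT(u)}a\Big)+\frac{2b^\gamma}{\gamma}[\phi]_\gamma\|\nabla u\|_\Omega^2.$$

*Proof.* Let $\mu_s(x)$ be the average of $\mu$ on $B_s(x)$. Then $c_sj=\pi s^2\mu_s$ on $\Omega_s$. By (2), and (3) with $q=2\pi$,
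$$\int_{\Omega_s}|\mu_s|\le\frac{\|c_sj\|^2}{2\pi^2s^2}+\frac{CT(u)}s.$$
Averaging over discs of radius $s$ changes $\phi$ by at most $s^\gamma[\phi]_\gamma$, and $|\phi|\le s^\gamma[\phi]_\gamma$ outside $\Omega_s$. Also $\|\mu_s\|_{L^1}\le\|\mu\|_{L^1}\le\|\nabla u\|_\Omega^2$. Therefore
$$\Big|\int\phi\,\mu\Big|\le\|\phi\|_\infty\int_{\Omega_s}|\mu_s|+2s^\gamma[\phi]_\gamma\|\nabla u\|_\Omega^2.$$
Combine the two inequalities and integrate over $a<s<b$ against $ds/s$. ∎

From now on $\Omega$ is the doubled annulus $\{R_1<|x|<R_2^2/R_1\}$, and $x^*=R_2^2x/|x|^2$ is inversion in $\Gamma_2$. We extend each $\phi\in Y_\gamma$ by zero to $B_{R_1}$, and then by $\phi(x)=\phi(x^*)$ for $|x|>R_2$. The extension vanishes outside $\Omega$ and has the same supremum and Hölder seminorm, so Proposition 5 applies to it.

## 3. An explicit competitor

**Lemma 6.** *If $d=k+N$ with integers $k\ge0$ and $N\ge2/L$, then*
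$$E_\varepsilon(u_\varepsilon)\le\pi Lk^2+\pi N\ell+C\big(N+k\ln(2+N)\big).$$

*Proof.* On the half-cylinder $Z=[0,\infty)\times(\mathbb R/2\pi\mathbb Z)$ define
$$f(\sigma,\psi)=\sigma+e^{i\psi},\qquad W=\frac f{\max(|f|,\varepsilon)}.$$
In the conformal coordinates $t=\ln(R_2/r)\in(0,L)$ and $\theta$, take
$$u=e^{ik\theta}\,W(Nt,N\theta).$$
This map equals $e^{id\theta}$ at $t=0$. It has modulus one at $t=L$, where $|f|\ge NL-1\ge1$. Hence it is admissible.

The only zero of $f$ is $(1,\pi)$, where $Df$ is an isometry. Let $\rho$ be the distance in $Z$ to this point. For $\rho\le1$, Taylor's formula gives $|f|\ge\rho-\rho^2/2$ and $\|Df\|_{\rm op}\le1+\rho$. By compactness and $|f|\ge\sigma-1$, we have $|f|\ge c\rho$ on all of $Z$. Consequently $|W|=1$ for $\rho\ge\varepsilon/c$, and
$$|\nabla W|\le\frac C{\max(\rho,\varepsilon)}\ \text{ on }Z,\qquad |\nabla W|\le\frac{\|Df\|_{\rm op}}{|f|}\le\frac1\rho+C\ \text{ for }\frac\varepsilon c<\rho<1.$$
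Since $Z$ has bounded circumference, integration gives
$$\int_Z|\nabla W|^2\le2\pi\ell+C,\qquad \int_{Z\cap\{\sigma<NL\}}|\nabla W|\le C\ln(2+N).$$

Now $|\nabla_{t,\theta}u|\le k+N|\nabla W|(Nt,N\theta)$. By conformal invariance,
$$\int_A|\nabla u|^2\le2\pi Lk^2+2k\int_{Z\cap\{\sigma<NL\}}|\nabla W|+N\int_Z|\nabla W|^2.$$
Finally, $|u|\le1$ and $\{|u|<1\}$ has area at most $C\varepsilon^2$. So the potential energy is at most $C$. ∎

## 4. Proof of Theorem 1

The strictly convex function
$$F(m)=\pi Lm^2+\pi|\alpha-m|$$
has its unique minimum at $m=\lambda$.

**Upper bound.** If $\alpha\le\alpha_c$, compare with $e^{id\theta}$, whose energy is $\pi Ld^2$. If $\alpha>\alpha_c$, use Lemma 6 with $k=\lfloor\alpha_c\ell\rfloor$. In both cases
$$\limsup E_\varepsilon(u_\varepsilon)/\ell^2\le F(\lambda).\tag{4}$$

**Lower bound and current.** Extend $u_\varepsilon$ to $\Omega$ by $e^{id\theta}$, and write $j_\varepsilon,\mu_\varepsilon$ for its current and vorticity. On $\Omega\setminus A$ we have $j_\varepsilon=dX$ and $\mu_\varepsilon=0$. By (4), $|u_\varepsilon|\le1$ and Cauchy–Schwarz,
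$$\|j_\varepsilon\|_\Omega^2\le\|\nabla u_\varepsilon\|_\Omega^2\le C'\ell^2,\qquad T(u_\varepsilon)\le C'\varepsilon\ell^2,$$
where $C'$ may also depend on $\alpha$.

Given any sequence $\varepsilon\to0$, pass to a subsequence along which
$$j_\varepsilon/\ell\rightharpoonup J\ \text{ in }L^2(\Omega),\qquad \|j_\varepsilon/\ell-J\|_\Omega^2\to\delta.$$
The convergence is strong on $\Omega\setminus A$, so
$$\liminf\frac{2E_\varepsilon(u_\varepsilon)}{\ell^2}\ge\lim\|j_\varepsilon/\ell\|_A^2=\|J\|_A^2+\delta.\tag{5}$$

Take $a=\varepsilon\ell$ and $b=1/\ell$, so that $\ln(b/a)=\ell-2\ln\ell$. Since $Q_b^{1/2}$ is a seminorm, Lemma 3 gives
$$Q_b(j_\varepsilon/\ell)^{1/2}\le\|j_\varepsilon/\ell-J\|_\Omega+Q_b(J)^{1/2}\to\sqrt\delta.$$
Dividing Proposition 5 by $\ell^2$, we obtain, for each $\gamma\in(0,1]$ and uniformly in $\phi\in Y_\gamma$,
$$\Big|\frac1\ell\int_A\phi\,\mu_\varepsilon\Big|\le\delta\|\phi\|_\infty+o(1)\|\phi\|_{C^{0,\gamma}}.\tag{6}$$

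Let $mX$ be the orthogonal projection of $J$ onto $\mathbb RX$ in $L^2(A)$. Thus $\int_AJ\cdot X=2\pi Lm$. By (1),
$$\frac1\ell\int_A\zeta\,\mu_\varepsilon\to\frac1L\int_A(\alpha X-J)\cdot X=2\pi(\alpha-m).$$
Hence (6) gives $\delta\ge2\pi|\alpha-m|$. Inserting this in (5) and using Pythagoras,
$$\liminf\frac{E_\varepsilon(u_\varepsilon)}{\ell^2}\ge F(m)+\frac12\|J-mX\|_A^2.$$
Comparison with (4) forces $m=\lambda$, $J=\lambda X$ in $A$, and $E_\varepsilon(u_\varepsilon)/\ell^2\to F(\lambda)$.

**Vorticity.** By (1), for every $\phi\in Y_1$,
$$\frac1\ell\int_A\phi\,\mu_\varepsilon\to(\alpha-\lambda)\int_AX\cdot\nabla^\perp\phi=\frac{\alpha-\lambda}{R_2}\int_{\Gamma_2}\phi\,d\mathcal H^1.\tag{7}$$
Fix $\gamma\in(0,1)$. By (6), the functionals $\mu_\varepsilon/\ell$ are bounded in $Y_{\gamma/2}^*$. The unit ball of $Y_\gamma$ is compact in $Y_{\gamma/2}$ by Arzelà–Ascoli. It lies in the $Y_{\gamma/2}$-closure of $Y_1$, as one sees by dilating slightly and mollifying. Therefore (7) holds uniformly on this ball, which is convergence in $Y_\gamma^*$.

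None of the three limits depends on the subsequence, so they hold for the whole family. ∎

**Remark (larger degrees).** If $d/\ell\to\infty$, Lemma 6 with $k=0$ gives $\|j(u_\varepsilon)\|_A^2\le Cd\ell$. Hence $j(u_\varepsilon)/d\to0$ in $L^2(A)$, and (1) gives $\mu(u_\varepsilon)/d\to R_2^{-1}\mathcal H^1|_{\Gamma_2}$ in $Y_1^*$. This is [AR, Proposition 1.3], normalized as above and without its upper restriction on $d$.

## 5. Uniqueness and symmetry

We need the inequality
$$\Lambda\int_A\zeta\,\mu(v)\le2E_\varepsilon(v)\quad\text{for all }v\in H^1(A;\mathbb C)\text{ with }v|_{\Gamma_2}=1,\ |v|\le1+\varepsilon.\tag{8}$$
Extend $v$ by $1$, and apply Proposition 5 and Lemma 3 with $\phi=\zeta$, $\gamma=1$, $a=\varepsilon\ell$ and $b=1/\ell$. This gives (8) with $\Lambda=\ell-2\ln\ell-C$.

That value already suffices below when $d\le\alpha\ell$ with fixed $\alpha<\alpha_c$, the range treated in the proof in [AR]. To reach and pass $\alpha_c\ell$ we use the following refinement, proved at the end.

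**Lemma 7.** *Inequality (8) holds with $\Lambda=\ell+\frac12\ln\ell-C$.*

### Proof of Theorem 2

Put $\kappa=\varepsilon^2d^2/R_1^2$. For small $\varepsilon$ we have $\kappa\le\varepsilon$. The constants $\sqrt{1-\kappa}$ and $1$ are a subsolution and a supersolution of
$$-\Delta\eta+\frac{d^2}{r^2}\eta=\frac{\eta(1-\eta^2)}{\varepsilon^2}\ \text{ in }A,\qquad\eta=1\ \text{ on }\partial A.$$
Monotone iteration gives a smooth radial solution $\eta$ between them.

Write a minimizer as $u_\varepsilon=\eta e^{id\theta}v$. Then $v=1$ on $\Gamma_2$, $|v|=1$ on $\Gamma_1$, and $|v|\le(1-\kappa)^{-1/2}\le1+\varepsilon$. We have
$$|\nabla u_\varepsilon|^2=\eta^2|\nabla v|^2+\nabla\eta\cdot\nabla(\eta|v|^2)+\frac{d^2}{r^2}\eta^2|v|^2+2d\,\eta^2X\cdot j(v).$$
Testing the equation for $\eta$ with $\eta(|v|^2-1)\in H_0^1(A)$ therefore gives the splitting
$$E_\varepsilon(u_\varepsilon)-E_\varepsilon(\eta e^{id\theta})=\int_A\Big(\frac{\eta^2}2|\nabla v|^2+\frac{\eta^4}{4\varepsilon^2}(1-|v|^2)^2\Big)+d\int_A\eta^2X\cdot j(v).$$

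Let $\xi(r)=\int_{R_1}^r\eta(s)^2\,ds/s$. Then $\nabla^\perp\xi=\eta^2X$ and $|\xi-L\zeta|\le L\kappa$. Apply (1) to $v$, whose boundary degree is $0$, and use $\|\mu(v)\|_{L^1}\le2E_\varepsilon(v)$. This gives
$$\int_A\eta^2X\cdot j(v)=-\int_A\xi\,\mu(v)\ge-L\int_A\zeta\,\mu(v)-2L\kappa E_\varepsilon(v).$$
Minimality and (8) now yield
$$0\ge\Big(1-C\varepsilon\ell-\frac{2Ld}\Lambda\Big)E_\varepsilon(v).$$
Since $2Ld\le\ell+\frac13\ln\ell$, Lemma 7 makes the bracket positive for small $\varepsilon$. Hence $E_\varepsilon(v)=0$ and $v\equiv1$. ∎

### Proof of Lemma 7

We reflect $v$ across $\Gamma_2$. A disc containing a vortex and its mirror image has even degree, which lets us use (3) with $q=4\pi$ at large radii.

Write
$$D=\|\nabla v\|_A^2,\qquad P=E_\varepsilon(v)-\tfrac12D,\qquad\langle\phi\rangle=\int_A\phi\,\mu(v).$$
Let $v_1$ be $v$ extended by $1$ to $\Omega$. Put $v_2(x)=\overline{v_1(x^*)}$, $V=v_1v_2$, $j=j(V)$ and $T=T(V)$. Then $\mu(V)=\mu(v_1)+\mu(v_2)$. Inversion and conjugation both reverse orientation, so for bounded $\chi$,
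$$\int_\Omega\chi\,\mu(v_2)=\langle\chi^*\rangle,\qquad\text{where }\chi^*(x)=\chi(x^*).$$
Conformal invariance and Cauchy–Schwarz give
$$\|\nabla V\|_\Omega^2=2D,\qquad\|j\|^2\le2(1+\varepsilon)^2D,\qquad T(v_1)\le T\le C\varepsilon\sqrt{DP}.\tag{9}$$

**Large radii.** Let $0<s\le s_0:=(R_2-R_1)/3$, and set $g_i(x)=\int_{B_s(x)}\mu(v_i)$ for $x\in\Omega_s$. Then $c_sj=g_1+g_2$ there, and
$$\operatorname{dist}(g_1+g_2,4\pi\mathbb Z)\le|g_1-g_2|+2\operatorname{dist}(g_1,2\pi\mathbb Z).$$
So (3) with $q=4\pi$ gives
$$8\pi\min(g_1,g_2)\le(c_sj)^2+8\pi\operatorname{dist}(g_1,2\pi\mathbb Z).\tag{10}$$

Partition $\Omega_s$ into $S_1=\{g_1\le g_2\}$ and $S_2=\{g_2<g_1\}$. Define
$$\chi_i(y)=\frac{|S_i\cap B_s(y)|}{\pi s^2},\qquad \phi_s=\chi_1+\chi_2^*\ \text{ on }\overline A.$$
Each $\chi_i$ is $C/s$-Lipschitz and vanishes on $\partial\Omega$, and $\chi_1+\chi_2=1$ on $\Gamma_2$. Thus $\phi_s=\zeta$ on $\partial A$ and $[\phi_s]_1\le C/s$.

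By Fubini's theorem, $\int_{\Omega_s}\min(g_1,g_2)=\pi s^2\langle\phi_s\rangle$. Integrating (10), and using (2) for $v_1$, we get
$$4\langle\phi_s\rangle\le\frac{\|c_sj\|^2}{2\pi^2s^2}+\frac{CT}s.$$
For $0<b<s_0$ put $\Psi=2\int_b^{s_0}(\phi_s-\zeta)\,ds/s$. Integration against $ds/s$ gives
$$4\ln\frac{s_0}b\,\langle\zeta\rangle+2\langle\Psi\rangle\le Q_\infty(j)-Q_b(j)+\frac{CT}b.\tag{11}$$
The function $\Psi$ vanishes on $\partial A$ and satisfies $[\Psi]_1\le C/b$. Hence
$$|\Psi|\le K b^{-1}\min(\zeta,1-\zeta)$$
for some $K>0$ depending only on $R_1,R_2$.

**Small radii.** Choose $a=\varepsilon\sqrt\ell$ and $b=2K/\ell$. For small $\varepsilon$ we have $a<b<s_0$ and $\ln(b/a)\ge\ell/2$. So
$$\phi=\zeta-\frac\Psi{\ln(b/a)}\in Y_1$$
satisfies $0\le\phi\le1$ and $[\phi]_1\le C$. Its extension obeys $\int_\Omega\phi\,\mu(V)=2\langle\phi\rangle$. Proposition 5 for $V$ gives
$$2\ln\frac ba\,\langle\zeta\rangle-2\langle\Psi\rangle\le Q_b(j)+\frac{CT}a+CbD.\tag{12}$$

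Add (11) and (12). By Lemma 3, (9) and Young's inequality,
$$2\ln\frac{s_0^2}{ab}\,\langle\zeta\rangle\le2D+C\sqrt{\frac{DP}\ell}+\frac{CD}\ell\le2D+4P+\frac{CD}\ell\le4\Big(1+\frac C\ell\Big)E_\varepsilon(v).$$
Since $\ln\big(s_0^2/(ab)\big)=\ell+\frac12\ln\ell+O(1)$, this proves the lemma when $\langle\zeta\rangle\ge0$. When $\langle\zeta\rangle<0$ there is nothing to prove. ∎
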